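\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\II}{\mathrm{i}}
\newcommand{\demi}{\tfrac12}
\newcommand{\wht}{\widehat}
\newcommand{\wit}{\widetilde}

\begin{document}

\title{Causal domains and large-distance decay of $n$-point functions in local scale-invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The times at which a co-variant $n$-point function can be non-zero and still decay at large distances are determined exactly. The result holds for all $n$ and all space dimensions, for the Schr\"odinger and ageing algebras and their analogues of half-integer spin, and for Jordan cells of any rank. For the Schr\"odinger algebra, co-variance under the parabolic extension implies this causality condition for every $n$, and the dual $n$-point function is holomorphic in an optimal tube described by operator monotone functions. For the conformal Galilean algebra, decay and co-variance are incompatible if the rapidities are numbers or finite matrices.
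\end{abstract}

\section{Introduction}\label{sec:1}

Local scale-invariance embeds the dynamical scaling of an ageing system into a larger Lie algebra of time-space transformations, whose Ward identities constrain the response functions. These identities are local differential equations, and many of their solutions grow at large distances. The Schr\"odinger-covariant two-point function $t^{-x}\exp(-\M r^2/2t)$, for instance, decays only if $\M t>0$, which links decay to causality \cite{H94,HU03}. We work out this link for any number of scaling operators.

We treat the Schr\"odinger algebra together with the mass-extended spin-$\ell$ algebras \cite{H97,NOR97,MT10}. Let $\ell=k-\demi$ with an integer $k\ge1$. The dynamical exponent is $z=1/\ell$. A scaling operator of real mass $\M$ depends on the time $t$ and on $r=(r^{(0)},\dots,r^{(k-1)})\in\R^{kd}$, which lists a position and its first $k-1$ time derivatives. Let $\mathcal P$ be the space of $\R^d$-valued polynomials of degree at most $2\ell$. Write $\mathsf jh=(h,h',\dots,h^{(k-1)})$ for a curve $h$, and put
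\begin{equation}\label{B}
B_t(p,r)=\sum_{a=0}^{k-1}(-1)^{k-1-a}p^{(2k-1-a)}(t)\cdot r^{(a)},
\quad\text{so that}\quad
\frac{\D}{\D t}B_t\bigl(p,\mathsf jh(t)\bigr)=p^{(k)}\cdot h^{(k)}
\end{equation}
for $p\in\mathcal P$. With $\nabla_a=\partial/\partial r^{(a)}$, the generators are
\begin{equation}\label{gen}
\begin{aligned}
Y_p&=-\mathsf jp(t)\cdot\nabla_r-\M B_t(p,r),\qquad M_0=-\M,\qquad X_{-1}=-\partial_t,\\
X_0&=-t\partial_t-\sum_a(\ell-a)\,r^{(a)}\cdot\nabla_a-\delta,\\
X_1&=-t^2\partial_t-\sum_a\bigl[2(\ell-a)t\,r^{(a)}+a(2k-a)r^{(a-1)}\bigr]\cdot\nabla_a
-2(\delta+\xi)t-\frac{k^2}{2}\M|r^{(k-1)}|^2 .
\end{aligned}
\end{equation}
These are the symmetries of the free Lagrangian $\demi\M|h^{(k)}|^2$, see \cite{GK12,AKS13}. For $k=1$, $r$ is just the position, and (\ref{gen}) is the usual representation with scaling dimension $x=2\delta$. We distinguish two cases.
\begin{enumerate}
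\item In the \emph{stationary case}, all generators are used, times are real and $\xi=0$. For $k=1$ this is the Schr\"odinger algebra $\mathfrak{sch}(d)$.
\item In the \emph{ageing case}, $X_{-1}$ is omitted and times are positive. For $k=1$ this is the ageing algebra $\mathfrak{age}(d)$, with second scaling dimension $\xi$ \cite{HEP06}.
\end{enumerate}
The dimensions $\delta,\xi$ may be arbitrary commuting matrices, so logarithmic representations of any rank are included. An $n$-point function $F(t,r)$, with $t=(t_1,\dots,t_n)$ and $r=(r_1,\dots,r_n)$, takes its values in the tensor product of the component spaces. It is \emph{co-variant} if each generator, summed over the $n$ points, annihilates it as a distribution. Rotation-invariance is not needed, but the examples of section~\ref{sec:2} have it. The generator $M_0$ gives the Bargmann rule $\sum_i\M_i=0$, and we assume that not all masses vanish. Order parameters $\phi$ have positive masses and response operators $\wit\phi$ have negative ones.

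Henkel and Unterberger \cite{HU03} derived the causality conditions of two- and three-point responses by Fourier-transforming in the masses and enlarging the algebra. Logarithmic two-point functions were treated in \cite{H12}. Henkel and Stoimenov \cite{HS14} asked whether decay follows from an algebraic argument. They used a parabolic extension and analyticity in the dual coordinates to give sufficient conditions for two-point functions of $\mathfrak{sch}(d)$ and of the conformal Galilean algebra $\textsc{cga}(d)$. This method is reviewed in \cite{H15}, and it was extended to meta-conformal two-point functions in \cite{HKS20}. Higher functions contain arbitrary scaling functions \cite{H94,VW09,GS14}. Recent work on four-point responses either fixes a time-ordering \cite{S26} or leaves the causality conditions unspecified \cite{HS25}. We know of no earlier answer, for general $n$, to the question: {\it at which times can a co-variant $n$-point function be non-zero, if it is to decay at large distances?}

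Section~\ref{sec:2} gives a necessary and sufficient condition and evaluates it for small $n$. Section~\ref{sec:3} shows that polynomial bounds improve automatically to Gaussian decay, extends the Schr\"odinger part of \cite{HS14} to all $n$, and settles the conformal Galilean case.

\section{Causal domains}\label{sec:2}

We write $t_{ij}=t_i-t_j$. A \emph{sector} is a set of times with a fixed strict ordering. After relabelling, it is $T=\{t_1>\dots>t_n\}$. The function $F$ may be defined at all times, coinciding ones included, or only on a sector. We introduce the \emph{mass flow}
\begin{equation}\label{flow}
m(s)=\sum_{i:\,t_i>s}\M_i,\qquad\text{for which}\qquad \sum_i\M_i\,g(t_i)=\int m(s)\,g'(s)\,\D s
\end{equation}
for any smooth $g$. In the sector $T$, it equals $m_j=\M_1+\dots+\M_j$ on $(t_{j+1},t_j)$.

\subsection{Support of co-variant $n$-point functions}

We call $F$ \emph{moderate} if one of the following holds.
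\begin{enumerate}
\item[(i)] $F$ is tempered in $r$, locally uniformly in $t$. That is, for test functions with times in a given compact set, $|\langle F,\psi\rangle|\le C\sum_{|\alpha|\le K}\sup(1+|r|)^K|\partial^\alpha\psi|$ for some $C,K$.
\item[(ii)] $F$ is continuous, and polynomially bounded in $r$ at each fixed $t$.
\end{enumerate}
Let $I(t)=[\min t_i,\max t_i]$ in the stationary case and $I(t)=[0,\max t_i]$ in the ageing case. A real M\"obius map $f$ is \emph{admissible} for $t$ if $f'>0$ and $f$ has no pole in $I(t)$.

\begin{definition}
The \emph{causal domain} $\Delta$ is the set of all $t$ such that
\begin{equation}\label{Delta}
\sum_{i=1}^n\M_i\,G\bigl(f(t_i)\bigr)\ge0
\end{equation}
for every admissible $f$ and every polynomial $G$ of degree at most $2\ell$ which is non-decreasing on $\R$. Its interior is denoted by $\Delta^\circ$.
\end{definition}

The set $\Delta$ is closed, because an admissible map stays admissible when $t$ is changed slightly. It is invariant under admissible maps, which in the ageing case must fix the origin. It decreases when $\ell$ increases.

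\begin{theorem}\label{th1}
A moderate co-variant $n$-point function is supported at times $t\in\Delta$. If it is continuous, it vanishes unless $t\in\Delta^\circ$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Fix $p\in\mathcal P$. Put $e=(\mathsf jp(t_i))_i$ and $L(t,r)=\sum_i\M_iB_{t_i}(p,r_i)$. By (\ref{B}) and (\ref{flow}),
\[
q(t):=L(t,e)=\int m(s)\,|p^{(k)}(s)|^2\,\D s .
\]
The Ward identity $(e\cdot\nabla_r+L)F=0$ integrates to
\begin{equation}\label{boost}
F(t,r+\lambda e)=\exp\bigl[-\lambda L(t,r)-\demi\lambda^2q(t)\bigr]F(t,r),\qquad\lambda\in\R .
\end{equation}
We claim that $F$ vanishes on the open set where $q<0$. In case (ii), this follows from (\ref{boost}) as $\lambda\to\infty$. In case (i), take a test function $\psi$ with $q\le-c<0$ on its support, and put
\[
\psi_\lambda(t,r)=\exp\bigl[\lambda L(t,r)-\demi\lambda^2q(t)\bigr]\,\psi(t,r-\lambda e).
\]
Since $\partial_\lambda\psi_\lambda=(L-e\cdot\nabla_r)\psi_\lambda$, the Ward identity shows that $\langle F,\psi_\lambda\rangle$ is independent of $\lambda$. On the support of $\psi_\lambda$ we have $r=r'+\lambda e$ with $r'$ bounded. There the exponent equals $\lambda L(t,r')+\demi\lambda^2q\le C\lambda-\demi c\lambda^2$ for $\lambda>0$. Derivatives and powers of $|r|$ only contribute polynomials in $\lambda$. Hence $\langle F,\psi\rangle=\lim_{\lambda\to\infty}\langle F,\psi_\lambda\rangle=0$.

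For $G$ as in the definition, $G'$ is non-negative, and so is a sum of two squares of polynomials of degree at most $k-1$. Each of these squares has the form $|p^{(k)}|^2$ with $p\in\mathcal P$. Therefore $\sum_i\M_iG(t_i)\ge0$ on the support of $F$.

\emph{Step 2.} Each Ward identity has the form $(V+A)F=0$, with a real vector field $V$ and a smooth matrix $A$. The support of $F$ is invariant under the flow of $V$. Indeed, near a point where $V\neq0$ one can straighten $V$ and remove $A$ by an invertible matrix factor, after which $F$ is constant along the flow.

Let $(t,r)$ lie in the support. We may assume $0\in I(t)$, after a time-translation in the stationary case. Every admissible map is then $f(s)=\alpha+\beta s/(1-cs)$, with $\beta>0$ and $1-cs>0$ on $I(t)$. The flow of $X_1$ sends $t_i$ to $t_i/(1-ct_i)$. It is linear in $r$, so it exists up to the parameter $c$, and it preserves the ordering and the signs of the times. Step~1, applied at the image point to the polynomial $G(\alpha+\beta\,\cdot)$, gives (\ref{Delta}).

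Finally, if $F$ is continuous, the set of times at which $F(t,\cdot)\not\equiv0$ is open.
\end{proof}

\subsection{Decaying $n$-point functions}

We now show that Theorem~\ref{th1} is sharp. For $t_i>t_j$, let $p_{ij}\in\mathcal P$ be the Hermite interpolant with $\mathsf jp_{ij}(t_i)=r_i$ and $\mathsf jp_{ij}(t_j)=r_j$. On the sector $T$, define
\[
S_{ij}=\frac12\int_{t_j}^{t_i}|p_{ij}^{(k)}|^2\D s,\qquad
E=\sum_{j=1}^{n-1}S_{j,j+1},\qquad Q=\sum_{j=1}^{n-1}m_jS_{j,j+1},\qquad W=E-S_{1n}.
\]
For $k=1$, $S_{ij}=|r_i-r_j|^2/2t_{ij}$. In that case $Q$ and $W$ are the action of a broken world-line and its excess over the chord, which occur for four points in \cite{S26}.

The quadratic form $E$ measures the separation of the points. It vanishes exactly when $r_i=\mathsf jp(t_i)$ with $\deg p<k$, and by (\ref{boost}) $F$ is invariant under such shifts. We say that $F$ \emph{decays} if $F\to0$ as $E\to\infty$ at fixed times. For $k=1$, this means that $F\to0$ as $\max|r_i-r_j|\to\infty$. A continuous, decaying, co-variant function is moderate.

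\begin{lemma}
(a) The vector-field parts of all generators annihilate $W$, and $e^{-Q}$ is co-variant with $\delta_i=\xi_i=0$.

(b) On every compact subset of $T\cap\Delta^\circ$ there are constants $c,C>0$ with $Q+W^2\ge cE-C$.
\end{lemma}

\begin{proof}
(a) Let $V$ be the vector-field part of $-Y_p$ or of $-X_{0,\pm1}$. For $X_{-1}$ and $X_0$ we have $VS_{ij}=0$, by translation and scaling. For $Y_p$, eq.~(\ref{B}) gives $VS_{ij}=B_{t_i}(p,r_i)-B_{t_j}(p,r_j)$.

For $X_1$, $V$ is the prolongation of $t^2\partial_t+2\ell t\,r^{(0)}\cdot\nabla_0$. It moves the end-points at the rates $t_i^2,t_j^2$, and it changes $h=p_{ij}$ at the rate $\dot h=2\ell sh-s^2h'\in\mathcal P$. Since $\dot h^{(k)}=-sh^{(k)}-s^2h^{(k+1)}+k^2h^{(k-1)}$, we find
\[
VS_{ij}=\int_{t_j}^{t_i}h^{(k)}\cdot\dot h^{(k)}\,\D s+\Bigl[\demi s^2|h^{(k)}|^2\Bigr]_{t_j}^{t_i}
=\frac{k^2}{2}\Bigl(|r_i^{(k-1)}|^2-|r_j^{(k-1)}|^2\Bigr).
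\]
In each case, $VS_{ij}=b_i-b_j$, where $-\M_ib_i$ is the mass term of the generator at the point $i$. Hence $VW=0$ and $VQ=\sum_jm_j(b_j-b_{j+1})=\sum_i\M_ib_i$. This proves (a).

(b) Let $t\in\Delta^\circ$ and $\deg p\ge k$. A primitive $G$ of $|p^{(k)}|^2$ is strictly increasing. If $\sum_i\M_iG(t_i)$ were zero, a small change of one $t_i$ with $\M_i\ne0$ would make it negative, which is impossible. By compactness, there is an $\alpha>0$ with
\[
\int m\,|p^{(k)}|^2\D s\ge\alpha\int_{t_n}^{t_1}|p^{(k)}|^2\D s\qquad\text{for all }p\in\mathcal P .
\]
Let $h$ be the curve equal to $p_{j,j+1}$ on each $[t_{j+1},t_j]$, and write $h=p_{1n}+w$. Then $\mathsf jw$ is continuous and vanishes at both ends, so (\ref{B}) gives $\int p_{1n}^{(k)}\cdot w^{(k)}\D s=0$. Thus $W=\demi\int|w^{(k)}|^2\D s\ge0$. With $\mu=\max|m_j|$, the Cauchy--Schwarz inequality gives
\[
Q=\frac12\int m\,|p_{1n}^{(k)}+w^{(k)}|^2\D s\ge\alpha S_{1n}-2\mu\sqrt{S_{1n}W}-\mu W\ge\frac\alpha2E-\beta W ,
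\]
where $\beta=\alpha/2+\mu+2\mu^2/\alpha$. Since $W^2-\beta W\ge-\beta^2/4$, (b) follows.
\end{proof}

In the stationary case with $n=2$, all existence statements below assume that $\delta_1$ and $\delta_2$ share an eigenvalue, which is the usual selection rule.

\begin{theorem}\label{th2}
For every $t^0\in T\cap\Delta^\circ$, there is a smooth co-variant $n$-point function on $T$ which is non-zero at all points $(t^0,r)$ and obeys $|F|\le Ce^{-cE}$, with $C,c>0$ locally uniform in $t$. If $T\subset\Delta$, it can be chosen real-analytic and nowhere zero.

Consequently, a continuous, decaying, co-variant function which is non-zero at given distinct times $t$ exists if and only if $t\in\Delta^\circ$.
\end{theorem}

\begin{proof}
In the ageing case, add the fixed point $t_{n+1}=0$ to the list of times. For each $i\le n$, choose two other indices $j\neq l$ from the list and put $\rho_i=|t_{ij}t_{il}/t_{jl}|$. This is translation-invariant and homogeneous of degree one, and $\sum_at_a^2\partial_{t_a}\ln\rho_i=2t_i$. Hence, for any vector $v\neq0$,
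\begin{equation}\label{Pi}
\Pi(t)=\Bigl(\bigotimes_{i=1}^n t_i^{2\xi_i}\rho_i^{-\delta_i-2\xi_i}\Bigr)v
\end{equation}
is non-zero and solves the Ward identities with all masses set to zero. In the stationary case with $n=2$, take $\Pi=t_{12}^{-2\delta}v$ instead, where $\delta_1v=\delta_2v=\delta v$.

Two ordered lists of times with equal cross-ratios are related by a M\"obius map. This map preserves the order, and so is admissible. Thus membership of $\Delta$ depends only on the cross-ratios. The map from $T$ to a set of independent cross-ratios is open. We can therefore choose a smooth function $\chi$ of the cross-ratios, supported in $\Delta^\circ$, with $\chi(t^0)=1$. If $T\subset\Delta$, take $\chi=1$; this covers all lists of at most three times. By the lemma,
\begin{equation}\label{F}
F=\chi(t)\,\Pi(t)\,\exp\bigl(-Q-W^2\bigr)
\end{equation}
has the required properties. The last assertion follows together with Theorem~\ref{th1}.
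\end{proof}

The next result tells which time-orderings occur.

\begin{proposition}\label{p1}
(a) $T\subset\Delta$ if and only if $m_j\ge0$ for all $j$. The same condition is necessary and sufficient for the existence of a non-zero, moderate, real-analytic co-variant function on $T$.

(b) If some $m_j<0$, each $t\in T$ lies outside $\Delta$ for all sufficiently large $\ell$.

(c) In the stationary case with non-zero masses, $T$ meets $\Delta^\circ$ if and only if $\M_1>0>\M_n$, whatever the value of $\ell$.
\end{proposition}

\begin{proof}
(a) If $m\ge0$, then (\ref{Delta}) follows from (\ref{flow}). If $T\subset\Delta$, then $\sum_jm_jt_{j,j+1}\ge0$ for arbitrary positive gaps $t_{j,j+1}$, so all $m_j\ge0$. A non-zero analytic function has full support, and Theorems~\ref{th1} and~\ref{th2} give the second statement.

(b) Approximate the indicator function of $(t_{j+1},t_j)$ in $L^2(t_n,t_1)$ by a polynomial $R$, so closely that $\int mR^2\D s<0$. Then (\ref{Delta}) fails for $f(s)=s$ and $G'=R^2$, once $k>\deg R$.

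(c) For necessity, take $G(s)=s$ and $f(s)=1/(u-s)$, and let $u\downarrow t_1$ or $u\uparrow t_n$.

For sufficiency, take $t_1=1$, $t_n=-1$ and all other times in $(-\varepsilon,\varepsilon)$, with $\varepsilon<\demi$. The function $w=(G\circ f)'$ equals $R(s)(1-cs)^{-2k}$, where $|c|<1$ and $R\ge0$ is a polynomial of degree at most $2k-2$. On $J=[-\demi,\demi]$ we have $\demi\le1-cs\le\frac32$. The equivalence of norms on such polynomials gives $\sup_Jw\le A\int_Jw$, where $A$ depends only on $k$. With $m_*=\min(\M_1,-\M_n)>0$,
\[
\int m\,w\,\D s\ge\bigl[m_*-2\varepsilon A(m_*+\mu)\bigr]\int_Jw\,\D s\ge0
\]
for small $\varepsilon$. The increasing affine images of these configurations form an open subset of $T$.
\end{proof}

\subsection{Schr\"odinger algebra}\label{sec:sch}

For $\ell=\demi$, the polynomial $G$ is linear. An admissible map is either $\alpha+\beta/(u-s)$ with $\beta>0$, or an affine map, which is a limit of these. In both the stationary and the ageing case we obtain
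\begin{equation}\label{half}
\Delta=\Bigl\{t:\ \sum_{i=1}^n\frac{\M_i}{u-t_i}\ge0\ \text{ for all real }u\notin I(t)\Bigr\}.
\end{equation}
Let all masses be non-zero. The limit $u\downarrow\max t_i$ gives the \emph{largest-time rule}: a moderate co-variant function vanishes wherever some response operator is later than all order parameters. In the stationary case, $u\uparrow\min t_i$ shows that it also vanishes wherever some order parameter is earlier than all response operators. Since $\Delta$ decreases with $\ell$, both rules hold for all $\ell$.

In the stationary case with $n\le3$, the two rules imply $m_j\ge0$, so they are the only conditions. This reproduces the Heaviside factors of \cite{HU03}. The same is true of $\langle\phi_1\phi_2\wit\phi_3\wit\phi_4\rangle$ with masses $(\M,\M,-\M,-\M)$. With the times labelled as the operators, the causal factor left unspecified in \cite{HS25} is therefore
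\[
\Theta\bigl(\max(t_1,t_2)-\max(t_3,t_4)\bigr)\,\Theta\bigl(\min(t_1,t_2)-\min(t_3,t_4)\bigr).
\]
For unequal masses, causality is no longer a matter of time-ordering alone. We return to the sector $T$.

\begin{proposition}\label{p2}
Consider $\mathfrak{sch}(d)$ with $n=4$, $\M_1>0>\M_4$ and $\M_1+\M_2<0$. Then $t\in T$ lies in $\Delta^\circ$ if and only if
\begin{equation}\label{thr}
\tau:=\frac{t_{12}t_{34}}{t_{13}t_{24}}>\tau_*:=\left(\frac{\sqrt{|\M_2|\M_3}-\sqrt{\M_1|\M_4|}}{\M_1+\M_3}\right)^2 .
\end{equation}
\end{proposition}

\begin{proof}
The admissible images of $t$ are all the decreasing quadruples with cross-ratio $\tau$. Scale their gaps to $(a,1,b)$ and put $\eta=\tau/(1-\tau)$. The constraint reads $ab=\eta(1+a+b)$, that is
\begin{equation}\label{hyp}
(a-\eta)(b-\eta)=\eta(1+\eta),\qquad a,b>\eta .
\end{equation}
Condition (\ref{Delta}) requires $\M_1a+|\M_4|b\ge\M_3-|\M_4|$ on this curve. The minimum of the left-hand side is $(\M_1+|\M_4|)\eta+2\sqrt{\M_1|\M_4|\eta(1+\eta)}$. Completing the square, we see that $t\in\Delta$ if and only if
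\[
\sqrt{\M_1\tau}+\sqrt{|\M_4|}\ge\sqrt{\M_3(1-\tau)} .
\]
The left-hand side increases with $\tau$ and the right-hand side decreases. From $\M_1+\M_3=|\M_2|+|\M_4|$ one finds $\sqrt{1-\tau_*}=(\sqrt{\M_1|\M_2|}+\sqrt{\M_3|\M_4|})/(\M_1+\M_3)$. Substitution then shows that equality holds at $\tau_*$.
\end{proof}

For example, the masses $(1,-2,2,-1)$ give $\tau_*=1/9$.

\subsection{Ageing algebra}

Here $u$ cannot approach the earliest time from below, and a threshold appears already for $n=3$. Let $t_1>t_2>t_3>0$ and $\M_1,\M_3>0$. Condition (\ref{half}) becomes
\[
\M_1\,\frac{t_{12}}{t_{23}}\,\frac{u-t_3}{u-t_1}\ge\M_3\qquad\text{for all }u\notin[0,t_1].
\]
The infimum of the last ratio is $t_3/t_1$, approached as $u\uparrow0$. Hence
\begin{equation}\label{age3}
t\in\Delta^\circ\quad\Longleftrightarrow\quad\frac{t_{12}\,t_3}{t_{23}\,t_1}>\frac{\M_3}{\M_1}.
\end{equation}

\subsection{Discussion}

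Table~\ref{tab1} collects the simplest cases. The largest-time rule is usually deduced from the retarded structure of the Janssen--de Dominicis action \cite{T14}. Here it follows from symmetry and a growth bound, with no condition on the scaling dimensions or on the size of the Jordan cells.

A non-negative mass flow, which one would expect from a picture of propagating particles, is a stronger property. Decay alone does not imply it, as (\ref{thr}) and (\ref{age3}) show. By Proposition~\ref{p1}, it does follow if $F$ is analytic throughout the sector.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}\hline
algebra & masses, latest first & $T\cap\Delta^\circ$ & analytic $F\ne0$\\ \hline
$\mathfrak{sch}$, $\mathfrak{age}$ & all $m_j\ge0$ & $T$ & yes\\
$\mathfrak{sch}$, $\mathfrak{age}$ & $\M_1<0$ & empty & no\\
$\mathfrak{sch}$ & $\M_n>0$ & empty & no\\
$\mathfrak{sch}$ & $(+,-,+,-)$, $m_2<0$ & eq.~(\ref{thr}) & no\\
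$\mathfrak{age}$ & $(+,-,+)$ & eq.~(\ref{age3}) & no\\ \hline
\end{tabular}
\caption{Times in the sector $t_1>\dots>t_n$ at which a decaying co-variant function can be non-zero. The last column says whether one can be real-analytic on the whole sector.}\label{tab1}
\end{table}

\section{Large-distance behaviour and dual coordinates}\label{sec:3}

\subsection{Schr\"odinger algebra}

From now on $\ell=\demi$. We first show that co-variance turns a polynomial bound into Gaussian decay, without any knowledge of the scaling functions.

\begin{theorem}\label{th3}
Let $F$ be continuous and co-variant under $\mathfrak{sch}(d)$ or $\mathfrak{age}(d)$, with $|F|\le C(1+|r|)^K$ for all times near $t$. Choose the origin such that $\sum_ir_i=0$. Then, for some $C',\varepsilon>0$ and all $r\ne0$,
\begin{equation}\label{gauss}
|F(t,r)|\le C'(1+|r|)^K\exp\Bigl[-\varepsilon\Bigl|\sum_i\M_ir_i\Bigr|^2-\frac{\varepsilon}{|r|^2}\Bigl(\sum_i\M_i|r_i|^2\Bigr)^2\Bigr].
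\end{equation}
In particular, $F$ has Gaussian decay when a cluster of non-zero total mass is moved away from the other points. If all masses are non-zero and one of them has the sign opposite to all the others, $F$ has Gaussian decay in every direction.
\end{theorem}

\begin{proof}
Put $P=\sum_i\M_ir_i$ and $\sigma=\sum_i\M_i|r_i|^2$, and let $\epsilon>0$ be small. Apply (\ref{boost}) with $\lambda=1$ to the boost $p(s)=-\epsilon Ps$. The exponent is $\epsilon|P|^2-\demi\epsilon^2|P|^2\sum_i\M_it_i\ge\demi\epsilon|P|^2$, and the boosted positions are $O(|r|)$. Therefore $|F(t,r)|\le C'(1+|r|)^Ke^{-\epsilon|P|^2/2}$.

Next, the Ward identity of $X_1$ integrates to
\[
F\Bigl(\frac{t_i}{1-ct_i},\frac{r_i}{1-ct_i}\Bigr)=\prod_i(1-ct_i)^{2(\delta_i+\xi_i)}\,
\exp\Bigl[-\frac c2\sum_i\frac{\M_i|r_i|^2}{1-ct_i}\Bigr]F(t,r).
\]
Choose $c=-\epsilon\sigma/|r|^2$, so that $|c|\le\epsilon\max|\M_i|$. The new times stay near $t$, and the matrix prefactor has a bounded inverse. The exponent is $-\demi c\sigma+O(c^2|r|^2)\ge\epsilon\sigma^2/(4|r|^2)$. Therefore $|F(t,r)|\le C'(1+|r|)^Ke^{-\epsilon\sigma^2/(4|r|^2)}$. The geometric mean of the two bounds is (\ref{gauss}).

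When a cluster of non-zero mass is moved away, $|P|$ grows linearly with the distance. Suppose finally that $\M_j$ has the sign opposite to all other masses. Then $P=\sigma=0$ implies $\sum_i\M_i|r_i-r_j|^2=0$, hence $r=0$. The exponent in (\ref{gauss}) is homogeneous of degree two, so by compactness of the unit sphere it is at most $-c'|r|^2$ with $c'>0$.
\end{proof}

The last case covers all two- and three-point functions with non-zero masses, and all responses $\langle\phi\,\wit\phi\cdots\wit\phi\rangle$. In general, exceptional directions cannot be avoided: a product of two two-point functions does not decay when the two pairs are separated.

We now treat $\M=(\M_1,\dots,\M_n)$ as a variable, as in \cite{HU03,HS14}, and consider $\mathfrak{sch}(d)$. Let $F(\M;t,r)$ be a continuous function of $(t,r)$, $t\in T$, with values in the tempered distributions of $\M$. Then the dual function
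\[
\wht F(\zeta;t,r)=(2\pi)^{-n/2}\int_{\R^n}\D\M\;e^{\II\M\cdot\zeta}F(\M;t,r)
\]
exists. The parabolic extension $\wit{\mathfrak{sch}}(d)$ adds the generator $N=\zeta\partial_\zeta-t\partial_t+\nu$, where $\nu$ is a constant. After undoing the Fourier transformation, the Ward identity of $N-X_0$ reads $(\M\cdot\partial_\M-\demi r\cdot\nabla_r-\kappa)F=0$ with a constant matrix $\kappa$. Equivalently,
\begin{equation}\label{hom}
F(\lambda\M;t,r/\sqrt\lambda\,)=\lambda^\kappa F(\M;t,r),\qquad\lambda>0 .
\end{equation}
Thus $N$ exchanges large distances for large masses.

Let $\Gamma(t)\subset\R^n$ be the interior of the convex cone generated by the vectors $(f(t_1),\dots,f(t_n))$, with $f$ admissible. It is non-empty, because the vectors $(1/(u-t_i))_i$ span $\R^n$. Its dual cone is
\[
\mathcal C(t)=\Bigl\{\M:\ \sum_i\M_i=0\ \text{ and }\ t\in\Delta\text{ for the masses }\M\Bigr\}.
\]
We use the following standard fact \cite{V02}. If a tempered distribution is supported in a closed convex cone whose dual cone has non-empty interior $\Gamma$, then its Fourier transform is the boundary value of a function holomorphic in $\R^n+\II\Gamma$.

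\begin{theorem}\label{th4}
Let $\wht F$ be co-variant under $\wit{\mathfrak{sch}}(d)$, with arbitrary $n$, $\delta_i$ and $\nu_i$.

(a) $F$ is tempered in $r$, locally uniformly in $(\M,t)$, and $F(\,\cdot\,;t,r)$ is supported in $\mathcal C(t)$.

(b) $\wht F(\,\cdot\,;t,r)$ is the boundary value of a function holomorphic in the tube $\R^n+\II\Gamma(t)$.

(c) No tube over a larger connected open set has this property for all such $\wht F$.
\end{theorem}

\begin{proof}
(a) By the Banach--Steinhaus theorem, $F$ is tempered in $\M$, uniformly for $|r|\le2$ and $t$ in a compact set. Take a test function $\psi$ with $(\M,t)$ in a fixed compact set. Split it by a dyadic partition of unity as $\sum_{j\ge0}\psi_j$, where $\psi_0$ is supported in $|r|\le2$ and $\psi_j$ in $2^{j-1}\le|r|\le2^{j+1}$ for $j\ge1$. The scaling (\ref{hom}) with $\lambda=4^j$ moves the support of $\psi_j$ into $|r|\le2$, $|\M|\le C4^j$. The Jacobian, the matrix $\lambda^{-\kappa}$, the weight in $\M$ and the rescaled derivatives each cost at most a fixed power of $2^j$. Hence
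\[
|\langle F,\psi_j\rangle|\le C\,2^{Kj}\sum_{|\alpha|\le K}\sup|\partial^\alpha\psi_j|
\]
with $C,K$ independent of $j$. Summation over $j$ gives temperedness in $r$.

The identity of $M_0$ confines the support to $\sum_i\M_i=0$. The generators (\ref{gen}) contain no derivatives in $\M$, so the proof of Theorem~\ref{th1} applies with $\M$ as a spectator variable. By continuity, its conclusion holds at each $(t,r)$.

(b) The interior of the cone dual to $\mathcal C(t)$ is $\Gamma(t)$. Apply the fact quoted above.

(c) Let $\Gamma'\supsetneq\Gamma(t)$ be open and connected. Since $\Gamma(t)$ is open and convex, $\Gamma'$ contains a point $y$ outside its closure. Hence $\M'\cdot y<0$ for some $\M'\in\mathcal C(t)$. Put $\M^0=\M'+\varepsilon(1,0,\dots,0,-1)$, with $\varepsilon>0$ so small that $\M^0\cdot y<0$. The function
\[
u\mapsto(u-t_1)(u-t_n)\sum_i\frac{\M_i^0}{u-t_i}
\]
is continuous on the compact arc $(\R\cup\{\infty\})\setminus(t_n,t_1)$, and it is at least $\varepsilon t_{1n}$ there. It stays positive when $t_2,\dots,t_{n-1}$ are changed slightly. By (\ref{half}) and affine invariance, $t\in\Delta^\circ$ for the masses $\M^0$.

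Take $\chi$ and $Q$ as in (\ref{F}) for these masses, and put
\[
F=\chi\,\Pi\int_0^\infty\D\lambda\;\delta(\M-\lambda\M^0)\,\exp\bigl(-\lambda Q-\lambda^2W^2\bigr).
\]
Part (b) of the lemma, applied at $\sqrt\lambda\,r$, bounds the exponential uniformly in $\lambda$. So $F$ is a continuous family of tempered distributions in $\M$. It is co-variant and obeys (\ref{hom}) with $\kappa=1-n$. At $r=0$, its dual is a non-zero multiple of $1/(\M^0\cdot\zeta)$. The linear form $\M^0$ is positive on $\Gamma(t)$ and negative at $y$, so it vanishes somewhere in $\Gamma'$. Thus $\wht F$ has a pole in $\R^n+\II\Gamma'$.
\end{proof}

The parabolic extension also yields pointwise decay. Suppose that $F=\delta(\sum_i\M_i)F_\M(t,r)$, where $F_\M$ is continuous on an open cone of masses and polynomially bounded as $|\M|\to\infty$, locally uniformly in $(t,r)$. Then (\ref{hom}) with $\lambda=|r|^2$ bounds $F_\M$ polynomially in $r$, and Theorem~\ref{th3} applies.

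The cone $\Gamma(t)$ has a classical description. By L\"owner's theorem \cite{L34,B97}, the operator monotone functions on an open interval are, up to an additive constant, the positive superpositions of increasing M\"obius maps without poles in that interval. Hence $\Gamma(t)$ is the interior of the set of vectors $(g(t_1),\dots,g(t_n))$, with $g$ operator monotone on a neighbourhood of $I(t)$. For $n=2$ one recovers a half-plane in $\zeta_1-\zeta_2$, and for $n=3$ the cone $y_1>y_2>y_3$. For $n=4$, the convex hull of the curve (\ref{hyp}) gives
\[
\Gamma(t)=\{y_1>y_2>y_3>y_4\ :\ \tau(y)>\tau(t)\}.
\]

\subsection{Conformal Galilean algebra}

For $\textsc{cga}(d)$, the generators are $X_{-1}=-\partial_t$, $X_0=-t\partial_t-r\cdot\nabla-x$ and
\begin{equation}\label{cga}
X_1=-t^2\partial_t-2t\,r\cdot\nabla-2xt-2\gamma\cdot r,\qquad
Y_p=-p(t)\cdot\nabla-p'(t)\cdot\gamma\quad(\deg p\le2).
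\end{equation}
The components of the rapidity $\gamma$ may be commuting finite matrices, each with a single eigenvalue. These eigenvalues form a vector $\bar\gamma\in\mathbb C^d$.

\begin{theorem}\label{th5}
Let $F$ be a $\textsc{cga}(d)$-covariant $n$-point function at pairwise distinct times, $n\ge2$.

(a) If $F$ is moderate and $\operatorname{Re}\bar\gamma_i\ne0$ for some $i$, then $F=0$.

(b) If $F$ is continuous and tends to zero when all mutual distances tend to infinity, then $F=0$, whatever the rapidities.
\end{theorem}

\begin{proof}
The identity of $Y_p$ integrates to
\[
F\bigl(t,r_i+\lambda p(t_i)\bigr)=e^{-\lambda A}F(t,r),\qquad A=\sum_ip'(t_i)\cdot\gamma_i .
\]
Here $e^{-\lambda A}$ is $e^{-\lambda\bar A}$ times a matrix polynomial in $\lambda$, with $\bar A=\sum_ip'(t_i)\cdot\bar\gamma_i$.

(a) Repeat Step~1 of Theorem~\ref{th1}, with $\lambda\to+\infty$ or $\lambda\to-\infty$. It shows that $\operatorname{Re}\bar A=0$ on the support of $F$. With $p$ linear and quadratic, we obtain $\sum_i\operatorname{Re}\bar\gamma_i=\sum_it_i\operatorname{Re}\bar\gamma_i=0$. By Step~2, the second equation also holds with $t_i/(1-ct_i)$ in place of $t_i$, for all small $c$. Hence $\sum_it_i^j\operatorname{Re}\bar\gamma_i=0$ for all $j\ge0$. At distinct times, the Vandermonde determinant forces all $\operatorname{Re}\bar\gamma_i$ to vanish. So the support is empty.

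(b) For a boost $p(s)=vs$ with $v\ne0$, all mutual distances diverge as $\lambda\to\pm\infty$. An exponential times a non-zero polynomial cannot tend to zero in both limits.
\end{proof}

This limits the meaning of the bounded two-point function $F=|t|^{-2x}\exp(-2|\gamma r/t|)$ of \cite{HS14}, written here for $d=1$. The boost identity requires $(t\partial_r+2\gamma)F=0$, whereas
\[
(t\partial_r+2\gamma)F=4\gamma\,\Theta(-\gamma r/t)\,F .
\]
It is noted in \cite{HKS20} that such forms go beyond the local Ward identities. Theorem~\ref{th5} shows that no other form, for any $n$, can avoid this within (\ref{cga}).

Decay becomes possible with a continuum of imaginary rapidities. Such rapidities occur in \cite{CL22,Mom25}. Replace $\gamma$ in (\ref{cga}) by $\nabla_v$, where $v$ is a real velocity coordinate, as in the extended space of \cite{MT10}. The vectors
\[
\sigma_{ij}=\demi(v_i+v_j)-\frac{r_i-r_j}{t_{ij}}
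\]
are invariant. Indeed, under $Y_p$ the two terms change equally, because $p$ is at most quadratic. Under the vector field of $-X_1$, both change at the rate $r_i+r_j$. Hence $\Pi(t)\Phi(\{\sigma_{ij}\})$ is co-variant for any function $\Phi$, with $\Pi$ as in the proof of Theorem~\ref{th2} and $\delta_i=x_i$. The choice $\Phi=\exp(-2\sum_{i<j}g_{ij}|\sigma_{ij}|)$, with $g_{ij}>0$, gives a decaying $n$-point function for every $n$. For $n=2$, $d=1$ and $v_i=0$ it is the function of \cite{HS14}, with $g=|\gamma|$. The formula
\[
e^{-2g|\sigma|}=\int_\R\frac{\D\omega}{\pi}\,\frac{g}{g^2+\omega^2}\,e^{2\II\omega\sigma}
\]
exhibits that function as a superposition of co-variant ones with rapidities $\II\omega$. Since $\Phi$ is arbitrary, this co-variance does not single out the exponential shape.

\subsection{Discussion}

The two algebras behave differently because a boost multiplies $F$ by a Gaussian in one case and by a simple exponential in the other.

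\medskip\noindent
{\bf A)} For the Schr\"odinger algebra, the Gaussian decays in both directions if its coefficient has the right sign. Transporting this sign condition by projective transformations gives the exact causal domain for every $n$. The r\^ole of the parabolic generator $N$ is to convert the existence of the dual function into a polynomial bound in space. Causality and analyticity in the tube follow from that bound, and for continuous functions so does the Gaussian estimate (\ref{gauss}).

\medskip\noindent
{\bf B)} For the conformal Galilean algebra, no sign condition can make an exponential decay in both directions. An application to decaying correlators must either give up boost-covariance or use infinitely many components.

\medskip
Our existence results concern pairwise distinct times, and contact terms are constrained only through Theorem~\ref{th1}. The exotic and meta-conformal algebras have not been treated. Whether a physical model has a non-zero response in a region with negative mass flow, such as (\ref{thr}) or (\ref{age3}), remains open.

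\begin{thebibliography}{99}
\bibitem{H94} M. Henkel, J. Stat. Phys. {\bf 75} (1994) 1023.
\bibitem{HU03} M. Henkel and J. Unterberger, Nucl. Phys. B {\bf 660} (2003) 407, hep-th/0302187.
\bibitem{H97} M. Henkel, Phys. Rev. Lett. {\bf 78} (1997) 1940.
\bibitem{NOR97} J. Negro, M.A. del Olmo and A. Rodr\'{\i}guez-Marco, J. Math. Phys. {\bf 38} (1997) 3786.
\bibitem{MT10} D. Martelli and Y. Tachikawa, JHEP {\bf 05} (2010) 091, arXiv:0903.5184.
\bibitem{GK12} J. Gomis and K. Kamimura, {\it Schr\"odinger equations for higher order non-relativistic particles and N-Galilean conformal symmetry}, arXiv:1109.3773.
\bibitem{AKS13} N. Aizawa, Y. Kimura and J. Segar, {\it Intertwining operators for $\ell$-conformal Galilei algebras and hierarchy of invariant equations}, arXiv:1308.0121.
\bibitem{HEP06} M. Henkel, T. Enss and M. Pleimling, J. Phys. A {\bf 39} (2006) L589.
\bibitem{H12} M. Henkel, {\it Causality from dynamical symmetry: an example from local scale-invariance}, arXiv:1205.5901.
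\bibitem{HS14} M. Henkel and S. Stoimenov, {\it Physical ageing and new representations of some Lie algebras of local scale-invariance}, arXiv:1401.6086.
\bibitem{H15} M. Henkel, {\it Dynamical symmetries and causality in non-equilibrium phase transitions}, arXiv:1509.03669.
\bibitem{HKS20} M. Henkel, M.D. Kuczynski and S. Stoimenov, {\it Boundedness of meta-conformal two-point functions in one and two spatial dimensions}, arXiv:2006.04537.
\bibitem{VW09} A. Volovich and C. Wen, {\it Correlation functions in non-relativistic holography}, arXiv:0903.2455.
\bibitem{GS14} S. Golkar and D.T. Son, JHEP {\bf 12} (2014) 063, arXiv:1408.3629.
\bibitem{S26} H. Shimada, {\it Charged Schr\"odinger blocks in $1+1$ dimensions from the quartic Casimir and endpoint equations}, arXiv:2611.23758.
\bibitem{HS25} M. Henkel and S. Stoimenov, {\it Correlators in phase-ordering from Schr\"odinger-invariance}, arXiv:2508.08963.
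\bibitem{T14} U.C. T\"auber, {\it Critical dynamics}, Cambridge University Press (2014).
\bibitem{V02} V.S. Vladimirov, {\it Methods of the theory of generalized functions}, Taylor \& Francis (2002).
\bibitem{L34} K. L\"owner, Math. Z. {\bf 38} (1934) 177.
\bibitem{B97} R. Bhatia, {\it Matrix analysis}, Springer (1997), chapter V.
\bibitem{CL22} B. Chen and R. Liu, {\it The shadow formalism of Galilean CFT$_2$}, arXiv:2203.10490.
\bibitem{Mom25} {\it Momentum space correlation functions in 2D Galilean conformal algebra}, arXiv:2512.21733.
\end{thebibliography}

\end{document}
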